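\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\y}{{\boldsymbol{y}}}
\newcommand{\z}{{\boldsymbol{z}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\R}{{\mathbb{R}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Density of convex polynomials with Freud weights]{A short proof of the density of convex polynomials in $\R^d$ with Freud weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maizlish and Prymak proved that, for $\alpha>1$ and $1\le p\le\infty$,
every convex function in the $L_p$ space on $\R^d$ with the weight
$W_\alpha(\x)=\exp(-|\x|^\alpha)$ (with the usual decay condition if
$p=\infty$) is a limit of polynomials convex on $\R^d$. We give a short
self-contained proof: take an unconstrained approximating polynomial,
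mollify it, and add a partial sum of one fixed power series. No polynomial
inequalities or estimates of the degree are needed. The proof also covers
the case $\alpha=1$, which Maizlish and Prymak left open.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns approximation of convex functions on $\R^d$, $d\ge1$, by
convex polynomials with the Freud weights $W_\alpha(\x):=e^{-|\x|^\alpha}$,
where $|\x|$ is the Euclidean norm. Write $C_{W_\alpha}(\R^d)$ for the space
of continuous $f:\R^d\to\R$ such that $f(\x)W_\alpha(\x)\to0$ as
$|\x|\to\infty$. When no constraint is imposed, polynomials are dense in this
space for $\alpha\ge1$. The subject goes back to Bernstein~\cite{Ber};
see~\cite{Lub} for one variable and~\cite{Jeu} for several.

Weighted approximation that preserves shape is more recent. On the real line,
density of $k$-monotone polynomials among $k$-monotone functions is due to
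Maizlish~\cite{Mai}, and rates of approximation to Leviatan and
Lubinsky~\cite{LevLub}. In several variables, Maizlish and Prymak~\cite{MP}
proved the theorem below for $\alpha>1$. They asked whether it holds for
$\alpha=1$, and to our knowledge this question has remained unanswered.

Let $\Pi_{n,d}^{(2)}$ stand for the polynomials in $d$ variables that have
total degree at most $n$ and are convex on the whole of $\R^d$. Our aim is a
simple proof of the following statement.

\begin{theorem}\label{main}
Let $\alpha\ge1$ and $1\le p\le\infty$. Let $f:\R^d\to\R$ be a convex function
with $fW_\alpha\in L_p(\R^d)$ when $p<\infty$, and with
$f\in C_{W_\alpha}(\R^d)$ when $p=\infty$. Then
\[
\lim_{n\to\infty}\ \inf_{P\in\Pi_{n,d}^{(2)}}\|(f-P)W_\alpha\|_{L_p(\R^d)}=0.
\]
\end{theorem}

The proof in~\cite{MP} starts from Shvedov's Jackson-type theorem~\cite{Shv}
for convex approximation on a ball. It controls the resulting polynomial
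outside the ball by restricted-range inequalities and by the Bernstein and
Chebyshev inequalities. It then balances the radius against the degree, using
Stirling's formula, so that adding a small multiple of $|\x|^{2n}$ gives
global convexity.

We need none of these tools. Mollification turns an unconstrained
approximant into a polynomial whose Hessian is bounded below by
$-\eps\cosh(|\x|/2)$ on all of $\R^d$. This defect is removed by a partial sum
of a fixed series. Since all the partial sums have a common majorant, we may
take as many terms as we like, and nothing has to be balanced. In return, we
get no information on the degree and, unlike the proof in~\cite{MP}, ours
appeals to the Hahn--Banach theorem.

Several ingredients come from earlier work. The reduction to Lipschitz
functions (Lemma~\ref{lip}) is also the first step in~\cite{MP}.
Lemma~\ref{dense} and its proof are classical; see~\cite{Jeu} for far more
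general results. Restoring convexity by a radial polynomial is an idea of
Shvedov~\cite[proof of Theorem~2]{Shv}. It was used in~\cite{MP} and, recently,
by Bondarenko, Prymak and Shevchuk~\cite{BPS} for a second-modulus estimate on
the ball. Perturbation by a small multiple of a truncated exponential-type
series appears in Lasserre's work~\cite{Las} on sums of squares. Our
contribution is the reduction of the convex problem to the unconstrained one
by mollification and Lemma~\ref{correct}.

We remark that the theorem fails for $0<\alpha<1$, by a classical example of
Stieltjes type. Take $\beta\in(\alpha,1)$ and
$v(t):=\operatorname{Re}\exp(-e^{i\pi\beta/2}|t|^\beta)$. The odd moments of
$v$ vanish by symmetry, and for even $k$,
\[
\int_\R t^kv(t)\,dt=\frac2\beta\,\Gamma\Big(\frac{k+1}\beta\Big)\cos\frac{\pi(k+1)}2=0.
\]
So the non-zero functional $u\mapsto\int u(\x)v(x_1)\cdots v(x_d)\,d\x$
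annihilates polynomials. It is bounded in each of the weighted norms, because
$|v(x_1)\cdots v(x_d)|\le\exp(-|\x|^\beta\cos\frac{\pi\beta}2)$. If the theorem
held, the functional would annihilate all convex functions of at most
quadratic growth. Since $u+C|\x|^2$ is such a function for
$u\in C_c^\infty(\R^d)$ and large $C$, it would annihilate
$C_c^\infty(\R^d)$, which is impossible.

Section~2 contains three short lemmas, each proved in full. In Section~3 we
describe how they fit together and then prove Theorem~\ref{main}.

\section{Auxiliary lemmas}

Throughout, $B(r):=\{\x\in\R^d:|\x|\le r\}$, the letter $\bmu$ denotes a unit
vector, and $\partial_\bmu^2$ is the second derivative in the direction
$\bmu$. A function $u\in C^2(\R^d)$ is convex if and only if
$\partial_\bmu^2u\ge0$ for every $\bmu$. We also use the standard facts that a
finite convex function on $\R^d$ is continuous and has a supporting affine
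function at each point. All errors will be compared with
\[
w(\x):=\cosh\frac{|\x|}2=\sum_{k=0}^\infty b_k|\x|^{2k},
\qquad b_k:=\frac1{4^k(2k)!}.
\]

The first lemma lets us replace $f$ by a Lipschitz function.

\begin{lemma}[Lipschitz convex approximation]\label{lip}
Under the assumptions of Theorem~\ref{main}, for every $\eps>0$ there is a
convex Lipschitz function $h:\R^d\to\R$ with
$\|(f-h)W_\alpha\|_{L_p(\R^d)}\le\eps$.
\end{lemma}

\begin{proof}
Let $l_1,l_2,\dots$ be affine functions supporting $f$ at the points of a
countable dense set. The functions $h_m:=\max\{l_1,\dots,l_m\}$ are convex and
Lipschitz, and $l_1\le h_m\le h_{m+1}\le f$. Their limit is finite and convex,
hence continuous, and it agrees with $f$ on a dense set, hence everywhere.
Thus $(f-h_m)W_\alpha$ decreases pointwise to $0$, and we can take $h=h_m$
with $m$ large. For $p<\infty$ this follows by dominated convergence, with
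majorant $(f-l_1)W_\alpha$. For $p=\infty$, the sets
$\{(f-h_m)W_\alpha\ge\eps\}$ are compact and nested and have no common point,
so one of them is empty.
\end{proof}

The second lemma does not involve convexity.

\begin{lemma}[Unconstrained approximation]\label{dense}
If $h:\R^d\to\R$ is Lipschitz and $\eta>0$, then there is a polynomial $R$
such that $|h-R|\le\eta w$ on $\R^d$.
\end{lemma}

\begin{proof}
The function $h/w$ belongs to the space $C_0(\R^d)$ of continuous functions
vanishing at infinity, so it suffices to show that the quotients $R/w$, with
$R$ a polynomial, are dense in $C_0(\R^d)$. By the Hahn--Banach and Riesz
theorems, we have to check that a finite signed measure $\nu$ annihilating
all of them is zero. As $w(\x)\ge\frac12e^{|\x|/2}$, the function
\[
F(\z):=\int_{\R^d}\frac{e^{i\z\cdot\x}}{w(\x)}\,d\nu(\x)
\]
is holomorphic in $\{\z\in\mathbb{C}^d:|\operatorname{Im}\z|<1/2\}$. By the
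assumption on $\nu$, it vanishes at the origin with all its derivatives.
Hence $F\equiv0$, and the uniqueness theorem for Fourier transforms gives
$\nu=0$.
\end{proof}

The last lemma shows that a nearly convex polynomial is close to a convex one,
with a bound that does not depend on its degree.

\begin{lemma}[Convexity correction]\label{correct}
Let $\eps>0$, and let $P$ be a polynomial such that
$\partial_\bmu^2P\ge-\eps w$ on $\R^d$ for every $\bmu$. Then there is a
polynomial $Q$ such that $P+\eps Q$ is convex on $\R^d$ and
$0\le Q(\x)\le|\x|^2w(\x)$, $\x\in\R^d$.
\end{lemma}

\begin{proof}
The partial sums $w_n(\x):=\sum_{k=0}^nb_k|\x|^{2k}$ increase to $w$,
uniformly on every ball. Fix $m>\deg P$, $m\ge1$. At infinity, $w_m$ grows
faster than all second partial derivatives of $P$, so there is $r>0$ such that
$\partial_\bmu^2P\ge-\eps w_m$ outside $B(r)$ for every $\bmu$. Now choose
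$n\ge m$ with $w\le2w_n$ on $B(r)$. Using the assumption on $B(r)$ and the
choice of $r$ outside it, we get
\begin{equation}\label{lower}
\partial_\bmu^2P\ge-2\eps w_n\quad\text{on }\R^d\text{ for every }\bmu.
\end{equation}
Put
\[
Q(\x):=\sum_{k=0}^n\frac{b_k}{k+1}\,|\x|^{2k+2}.
\]
Then $0\le Q(\x)\le|\x|^2w(\x)$. Moreover,
\[
\partial_\bmu^2\,\frac{|\x|^{2k+2}}{k+1}
=2|\x|^{2k}+4k|\x|^{2k-2}(\x\cdot\bmu)^2\ge2|\x|^{2k},
\]
the term with the factor $4k$ being absent for $k=0$. Hence
$\partial_\bmu^2Q\ge2w_n$, and $\partial_\bmu^2(P+\eps Q)\ge0$
by~\eqref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The plan is as follows. Lemma~\ref{lip} replaces $f$ by a convex Lipschitz
function $h$, and Lemma~\ref{dense} gives a polynomial $R$ close to $h$. We
convolve both with the same smooth bump $\varphi$. Then $h*\varphi$ is still
convex and $R*\varphi$ is still a polynomial. Their second derivatives are now
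close as well, because the derivatives can be put on $\varphi$. So
$R*\varphi$ is nearly convex, and Lemma~\ref{correct} applies. It is important
that $\varphi$ is chosen before $R$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps>0$ and take $h$ from Lemma~\ref{lip}. Let
$\varphi\in C_c^\infty(\R^d)$ be non-negative, with integral one and with
support in $B(\delta)$, where $0<\delta\le1$. The function $g:=h*\varphi$ is
smooth, and it is convex as an average of translates of $h$. Since $h$ is
Lipschitz, we can choose $\delta$ so small that $|h-g|\le\eps$ on $\R^d$.

Let $M:=\max\{1,\sup_\bmu\|\partial_\bmu^2\varphi\|_{L_1(\R^d)}\}$. By
Lemma~\ref{dense}, there is a polynomial $R$ with
$|h-R|\le\frac{\eps}{2M}\,w$. Expanding $R(\x-\y)$ in powers of $\x$ shows
that $P:=R*\varphi$ is a polynomial. We have
\[
g-P=(h-R)*\varphi,\qquad
\partial_\bmu^2g-\partial_\bmu^2P=(h-R)*\partial_\bmu^2\varphi,
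\]
and $w(\x-\y)\le e^{1/2}w(\x)\le2w(\x)$ for $|\y|\le1$. Consequently,
\[
|g-P|\le\eps w\quad\text{and}\quad
|\partial_\bmu^2g-\partial_\bmu^2P|\le\eps w
\quad\text{on }\R^d\text{ for every }\bmu.
\]
As $\partial_\bmu^2g\ge0$, the second inequality gives
$\partial_\bmu^2P\ge-\eps w$. Lemma~\ref{correct} now provides a convex
polynomial $S:=P+\eps Q$, and since $w\ge1$,
\[
|h-S|\le|h-g|+|g-P|+\eps Q\le\eps\,(2+|\x|^2)\,w\quad\text{on }\R^d.
\]

Finally, $\alpha\ge1$ implies $W_\alpha(\x)\le e^{1-|\x|}$, while
$w(\x)\le e^{|\x|/2}$. So the number
$K:=\|(2+|\cdot|^2)\,wW_\alpha\|_{L_p(\R^d)}$, which depends only on $\alpha$,
$p$ and $d$, is finite, and
\[
\|(f-S)W_\alpha\|_{L_p(\R^d)}\le(1+K)\eps.
\]
Since $S\in\Pi_{n,d}^{(2)}$ for all sufficiently large $n$, and $\eps$ can be
taken as small as we wish, the theorem follows.
\end{proof}

\end{document}
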